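\documentclass[11pt]{amsbook}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Lectures on Period Rings at the Real Place}
\author{Claude}
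\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\chapter*{Lectures on Period Rings at the Real Place}

\section*{Preface}

On their way to liquid vector spaces, Clausen and Scholze \cite{Analytic} found a deformation of $\R$ governed by entropy, which they compared with Fontaine's $\BdR$. At the end of the same notes, they introduced a convergent Novikov ring. We prove that $\R$ and $\C$, normed by $|x|^p$ with $0<p<1$, satisfy two basic theorems about perfectoid fields: Fontaine's theorem on universal thickenings, and B\"okstedt periodicity. For $\R$, the period rings produced by these theorems are exactly the two rings above.

The text is arranged as seven short lectures. Only Lecture V and two corollaries in Lecture VII use higher algebra.

\newpage

\section{Lecture I: Introduction}

Kontsevich \cite{Kontsevich} observed that Shannon's entropy
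\[
H(x)=-x\log x-(1-x)\log(1-x)
\]
and the polynomial $\sum_{0<k<\ell}x^k/k$ over $\mathbb F_\ell$ solve the same functional equation. The polynomial has a structural explanation: it measures the failure of Teichm\"uller representatives to be additive. This is the first instance of two general theorems. Let $\mathcal O$ be the ring of integers in a complete algebraically closed extension of $\Q_\ell$.
\begin{enumerate}
\item The ring $\mathcal O$ has a universal pro-infinitesimal thickening $\Ainf\to\mathcal O$. Inverting $\ell$ and completing along the kernel gives $\BdR$. This is due to Fontaine, \cite{Fontaine}.
\item After $\ell$-adic completion, $\mathrm{THH}_\ast(\mathcal O)=\mathcal O[u]$ with $u$ in degree $2$, and $\mathrm{TC}^-_\ast(\mathcal O)=\Ainf[u,v]/(uv-\xi)$, where $\xi$ generates the kernel of $\Ainf\to\mathcal O$. This is B\"okstedt periodicity, cf.~\cite{Bokstedt}, \cite{Hesselholt}, \cite[Section 6]{BMS}.
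\end{enumerate}
Either theorem constructs the period rings from $\mathcal O$ alone. Are there such theorems at the real place?

As an abstract ring, $\R$ has many derivations, and so has no universal thickening. Connes and Consani \cite{ConnesConsani} therefore made a multiplicative section part of the data, and completed $\Q[\R_{>0}]$ along the kernel $J$ of its map to $\R$. Entropy appears in their ring, but $J/J^2$ is infinite-dimensional, whereas Fontaine's is a line.\footnote{Their ring has a quotient $\R[[t]]$ for each nonzero homomorphism $\R_{>0}\to\R$. The ring studied here is the quotient belonging to the logarithm. They also consider the lifts $\mathrm{sign}(x)|x|^s$, inside convolution algebras of real measures.} Clausen and Scholze \cite[Lectures V--VII]{Analytic} instead wrote down $\R[[t]]$ with the multiplicative lift
\begin{equation}\label{eq:teich}
[x]=x|x|^t=\sum_{j\geq 0}\frac{x\log^j|x|}{j!}\,t^j,\qquad [0]=0,
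\end{equation}
and used it to deform the spaces of $p$-measures.\footnote{To first order, these deformations are the twisted sums of Ribe \cite{Ribe} and Kalton--Peck \cite{KaltonPeck}.} Their comparison with $\BdR$ is offered as an analogy. We will show that both theorems hold, provided one remembers the norm of $\R$ and not merely its topology.

Let us fix the language. A Banach group is an abelian group that is complete for a norm, by which we mean a symmetric and subadditive function $\|\cdot\|$ to $\R_{\geq0}$ vanishing only at $0$. A Banach ring is a commutative ring with such a norm, where $\|ab\|\leq\|a\|\|b\|$ and $\|1\|\leq1$. A homomorphism $f$ is bounded if $\|f(m)\|\leq C\|m\|$ for some $C$, and contractive if one can take $C=1$. A bounded surjection is \emph{strict} if the quotient norm is equivalent to the norm of the target, and \emph{metric} if the two are equal.

\begin{definition}
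A thickening of order $n$ of a Banach ring $B$ is a strict surjection $\theta:E\to B$ of Banach rings whose kernel $J$ satisfies $J^n=0$. Maps of thickenings are bounded ring maps over $B$.
\end{definition}

Throughout, we fix $0<p<1$ and put $r=2^{-p}$. The letter $K$ denotes $\R$ or $\C$, regarded as a Banach ring with the norm $|x|^p$. Let $B_n=K[t]/t^n$, with
\begin{equation}\label{eq:norm}
\|b\|_n=\inf\Big\{\sum_i|x_i|^p\ \Big|\ b=\sum_i[x_i] \bmod t^n\Big\}.
\end{equation}
Here $(x_i)$ runs over sequences in $K$ with $\sum|x_i|^p<\infty$, and $[x]$ is given by \eqref{eq:teich}. We write $\BdR=\varprojlim_nB_n$.

\begin{theorem}\label{thm:BdR}
For each $n\geq1$, the map $B_n\to K$ is the initial thickening of order $n$ of $K$.
\end{theorem}

\begin{warning}
The inclusion of the constants $K\subset B_2$ is a continuous ring map, but it is not bounded, as $x=[x]-tx\log|x|$. The thickening $B_n$ is trivial as a topological ring, and nontrivial as a Banach ring.
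\end{warning}

To find $\Ainf$, we keep track of the constants. A \emph{complete metric thickening} of $K$ is a metric surjection $E\to K$ of Banach rings with the following property. If $J_n$ is the closure of the $n$-th power of its kernel, then $E$ maps isometrically onto the ring of bounded sequences in $\varprojlim_nE/J_n$, with the supremum norm.

\begin{theorem}\label{thm:Ainf}
The category of complete metric thickenings of $K$, with contractive maps over $K$, has an initial object $\Ainf(K)$. For $K=\R$, it is the convergent Novikov ring
\[
\Z((T^{\R}))_r=\Big\{\sum_{y\in\R}a_yT^y\ \Big|\ a_y\in\Z,\ \sum_y|a_y|r^y<\infty\Big\}
\]
of \cite[Lecture XIV]{Analytic}, with the displayed sum as its norm and with $\theta(T^y)=2^{-y}$.
\end{theorem}

Thus the universal thickening of the real numbers is a ring in which no prime is invertible.

For the second theorem, we form Hochschild homology over $\Z$ in the derived category of Banach groups, which is recalled in Lecture V.

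\begin{theorem}\label{thm:periodicity}
The cotangent complex of $K$ over $\Z$ is $K[1]$. There are isomorphisms of graded rings
\[
\HH_\ast(K)=K[u],\qquad \HC^-_\ast(K)=\BdR[u,v]/(uv-t),\qquad \HP_\ast(K)=\BdR[v^{\pm1}],
\]
with $u$ in degree $2$ and $v$ in degree $-2$.
\end{theorem}

These isomorphisms respect norms up to equivalence. The group $\HH_2(K)$ is the conormal module $t\BdR/t^2\BdR$, in which $1-[x]-[1-x]$ is $H(x)t$ for $0<x<1$. So Shannon's entropy takes the place of B\"okstedt's class.

Finally, Theorem~\ref{thm:BdR} holds in families.

\begin{theorem}\label{thm:families}
Let $K=\C$, let $X$ be a nonempty compact Hausdorff space, and endow $C(X)=C(X,\C)$ with the norm $\sup_X|f|^p$. Then $C(X,B_n)$, with the supremum norm, is the initial thickening of order $n$ of $C(X)$.
\end{theorem}

Two ingredients of the proofs come from earlier work. The first is the presentation of $\R$ as a quotient of a ring of integral Laurent series, due to Harbater \cite{Harbater} and made quantitative in \cite[Lecture VII]{Analytic}. The second is the comparison of multiplication by $2$ on a group with multiplication by $2$ on its chains, as in \cite[Theorem 4.3 (ii)]{Condensed} and \cite[Lecture X]{Analytic}. We reprove what we need, and do not use the main theorem on liquid modules.

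Let us also say what is not achieved. We construct the period rings, but prove no comparison theorem for the cohomology of varieties. For $C(X)$ we obtain the universal thickenings, but do not compute the Hochschild homology.

\newpage

\section{Lecture II: Teichm\"uller representatives}

At a prime $\ell$, one constructs Teichm\"uller representatives by lifting a high root and taking its power, which shrinks the error. At the real place, errors shrink under roots. So we will lift a high power and take its root, in the manner of Hyers' argument \cite{Hyers} on approximately additive maps.

In this lecture, $B$ is a nonzero Banach ring containing $\Q$ in which $\|2^{-k}\|\to0$, and $\theta:E\to B$ is a thickening of order $n$ with kernel $J$. Then $E$ contains $\Q$. The group $1+J$ is uniquely divisible, with
\[
w^a=\sum_{j<n}\binom aj(w-1)^j\qquad(w\in1+J,\ a\in\Q).
\]

\begin{lemma}\label{lem:roots}
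There is some $q<1$ such that $\|2^{-k}\|=O(q^k)$ in $E$. For each $c$ there is a constant $C$ such that all $w\in1+J$ with $\|w\|\leq c$ satisfy
\[
\|w^{\pm2^{-k}}-1\|\leq Cq^k\qquad(k\geq0).
\]
\end{lemma}

\begin{proof}
By strictness, for large $m$ we can write $2^{-m}=e+z$ with $\|e\|<1$ and $z\in J$. Then
\[
\|2^{-mk}\|\leq\sum_{j<n}\binom kj\|e\|^{k-j}\|z\|^j
\]
decays exponentially in $k$, which gives the first claim. For $j\geq1$, the binomial coefficient $\binom aj$ is a rational polynomial in $a$ without constant term. Its value at $a=\pm2^{-k}$ thus has norm $O(q^k)$ in $E$, and the second claim follows.
\end{proof}

Let $G(B)$ be the set of units $g\in B$ with $\|g\|\|g^{-1}\|=1$. This is a group on which the norm is multiplicative. For instance, $G(K)=K^\times$, and $G(C(X))$ consists of the functions of constant nonzero modulus.

\begin{proposition}\label{prop:teich}\leavevmode
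\begin{enumerate}
\item There is a homomorphism $G(B)\to E^\times:g\mapsto[g]_E$ such that $\theta([g]_E)=g$ and $\|[g]_E\|\leq C\|g\|$, for some constant $C$.
\item The element $[g]_E$ is the only lift $e$ of $g$ for which $\|e^m\|/\|g\|^m$ is bounded for $m\geq0$.
\item If $\theta$ is metric, then $\|[g]_E\|=\|g\|$.
\end{enumerate}
\end{proposition}

By (2), the homomorphism in (1) is unique, it is preserved by maps of thickenings, and $[-1]_E=-1$.

\begin{proof}
Choose lifts $\sigma(g)$ with $\|\sigma(g)\|\leq C\|g\|$. The products $\sigma(g)\sigma(g^{-1})$ form a bounded subset of $1+J$, and hence so do their inverses. Thus $\|\sigma(g)^{-1}\|\leq C'\|g\|^{-1}$. It follows that the elements
\[
c(g,h)=\sigma(gh)\sigma(g)^{-1}\sigma(h)^{-1}\in1+J
\]
are uniformly bounded. Let $\sigma_k(g)$ be the unique lift of $g$ whose $2^k$-th power is $\sigma(g^{2^k})$. Then
\begin{align*}
\sigma_{k+1}(g)&=\sigma_k(g)\,c(g^{2^k},g^{2^k})^{2^{-k-1}},\\
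\sigma_k(gh)&=\sigma_k(g)\sigma_k(h)\,c(g^{2^k},h^{2^k})^{2^{-k}}.
\end{align*}
By Lemma~\ref{lem:roots}, both correction factors are $1+O(q^k)$, uniformly in $g$ and $h$. The first identity shows that $\sigma_k(g)$ converges to a lift $[g]_E$ of norm $O(\|g\|)$. The second shows that the limit is multiplicative. This proves (1).

If $e$ is as in (2), then $w=e[g^{-1}]_E\in1+J$ has bounded powers. Hence $w=(w^{2^k})^{2^{-k}}$ is $1+O(q^k)$ for all $k$, so $w=1$.

For (3), fix $k$ and choose a lift $e$ with $\|e\|\leq2^{2^{-k}}\|g\|$. Put $w=e[g^{-1}]_E$ again. Then $\|w^{2^k}\|\leq2C$, with $C$ as in (1), so $\|w^{-1}-1\|=O(q^k)$. As $[g]_E=ew^{-1}$, letting $k\to\infty$ gives $\|[g]_E\|\leq\|g\|$. The opposite inequality holds because $\theta$ is contractive.
\end{proof}

In \cite[Lecture V]{Analytic}, a first attempt to deform the ordinary signed measures fails. The next result explains why we also have to exclude $p=1$.

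\begin{corollary}
Every thickening $E$ of $\R$ with its usual norm $|x|$ has a bounded section that is a ring map.
\end{corollary}

\begin{proof}
For an integer $N\geq1$, the element $N[1/N]_E$ lifts $1$. Its $m$-th power has norm at most $N^m\cdot CN^{-m}=C$, so it is equal to $1$. Thus $[a]_E=a$ for all $a\in\Q^\times$. The ring map $\Q\to E$ is therefore bounded, and extends to $\R$.
\end{proof}

\newpage

\section{Lecture III: The real $\BdR$ is universal}

To prove Theorem~\ref{thm:BdR}, we give a presentation of $B_n$ with one generator and one relation. Let
\[
A=\Z((T))_r=\Big\{\sum_{m\in\Z}a_mT^m\ \Big|\ a_m\in\Z,\ \sum_m|a_m|r^m<\infty\Big\},
\]
normed by the displayed sum. As the coefficients are integers, a bound on the norm gives a lower bound on the exponents that occur. We put $A_\R=A$ and $A_\C=A\oplus Ai$, the latter with the sum norm. Let $\xi=1-2T$, and let $\theta:A_K\to K$ be evaluation at $T=\frac12$.

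\begin{proposition}\label{prop:harbater}
The sequence
\[
0\to A_K\xrightarrow{\xi}A_K\xrightarrow{\theta}K\to0
\]
is exact. The map $\theta$ is a strict surjection, and $\|g\|\leq\|\xi g\|/(2r-1)$ for all $g\in A_K$.
\end{proposition}

\begin{proof}
The complex case is the sum of two copies of the real case, so let $K=\R$. As $|a|^p\leq|a|$ for integers $a$, we have $|\sum a_m2^{-m}|^p\leq\sum|a_m|r^m$. Conversely, the binary expansion of $x\in\R$ is a preimage of norm at most $|x|^p/(1-r)$. So $\theta$ is strict.

Suppose that $f=\sum a_mT^m$ lies in the kernel. Then $f/\xi=\sum b_mT^m\in\Z((T))$, where
\[
b_m=\sum_{k\leq m}2^{m-k}a_k=-\sum_{k>m}2^{m-k}a_k.
\]
As $p<1$, we have $2r>1$, and so
\[
\sum_m|b_m|r^m\leq\|f\|\sum_{j\geq1}(2r)^{-j}=\frac{\|f\|}{2r-1}.\qedhere
\]
\end{proof}

In particular, the ideals $(\xi^n)$ are closed. Substituting $T=[\frac12]=2^{-1-t}$ defines a ring map $\alpha_n:A_K\to K[t]/t^n$. Since $\frac12<r$, this map is continuous for the Euclidean topology on the target, and it sends bounded sets to Euclidean bounded sets.

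\begin{proposition}\label{prop:presentation}
The map $\alpha_n$ induces an isomorphism of rings $A_K/\xi^n\cong K[t]/t^n$, under which the quotient norm is equivalent to $\|\cdot\|_n$. The ring $B_n$ is a metric thickening of order $n$ of $K$. Its topology and its bounded subsets are the Euclidean ones.
\end{proposition}

\begin{proof}
The element $\alpha_n(\xi)=1-2^{-t}$ is $t$ times a unit. Induction on $n$, using Proposition~\ref{prop:harbater}, shows that the kernel of $\alpha_n$ is $(\xi^n)$.

We claim that each Euclidean bounded set lies in the image of a bounded subset of $A_K$. Indeed, for $b$ in such a set, choose $f_0$ of bounded norm with $\theta(f_0)=b\bmod t$. Then $b-\alpha_n(f_0)=\alpha_n(\xi)b'$, where $b'$ lies in a Euclidean bounded subset of $K[t]/t^{n-1}$. By induction, $b'$ has a preimage $f_1$ of bounded norm, and we take $f_0+\xi f_1$.

Write any $x\in K^\times$ as $2^{-m}x'$ with $1\leq|x'|<2$, so that $[x]=\alpha_n(T)^m[x']$. By the claim, $[x]$ has a preimage of norm at most $Cr^m\leq C|x|^p$. Summing such preimages shows that the quotient norm is at most $C\|\cdot\|_n$. Conversely $\|\alpha_n(f)\|_n\leq\|f\|$, because $\alpha_n(f)$ is visibly a sum of elements $[\pm2^{-m}]$ and $[\pm i2^{-m}]$. So the two norms are equivalent.

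The norm \eqref{eq:norm} is submultiplicative, as $[\,\cdot\,]$ is multiplicative. Thus $B_n$ is a Banach ring. The map to $K$ is contractive, and it is metric because $\|[x]\|_n\leq|x|^p$.

The statement on bounded sets follows from the claim. For the topology, let $U$ be a Euclidean ball around $0$. Then $[2^{-m}]U$ is a Euclidean neighborhood of $0$ on which the norm is $O(r^m)$. Together with the continuity of $\alpha_n$, this shows that the topologies agree.
\end{proof}

\begin{remark}
Clausen and Scholze write an element of $\R[t]/t^n$ as $\sum_{j<n}[x_j]t^j$ and measure it by $\sum|x_j|^p$. The last proposition of \cite[Lecture VII]{Analytic} shows that this is equivalent to the quotient norm from $A$. So $B_n$ is their ring.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:BdR}]
Let $E\to K$ be a thickening of order $n$. By Proposition~\ref{prop:teich}, we have $\|[2^{-m}]_E\|\leq Cr^m$ for all $m\in\Z$. Hence $T\mapsto[\frac12]_E$ defines a bounded ring map $A\to E$. If $K=\C$, we extend it by $i\mapsto[i]_E$, which is possible as $[i]_E^2=[-1]_E=-1$. The resulting map $A_K\to E$ lies over $K$. It therefore sends $\xi$ into the kernel of $E\to K$, and so kills $\xi^n$. By Proposition~\ref{prop:presentation}, we obtain a map of thickenings $B_n\to E$.

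Any map of thickenings $B_n\to E$ sends $[x]$ to $[x]_E$, by Proposition~\ref{prop:teich}~(2). As every element of $B_n$ is a convergent sum of such elements, the map is unique.
\end{proof}

The last paragraph and Proposition~\ref{prop:teich}~(3) also give the following refinement.

\begin{corollary}\label{cor:metric}
If $E\to K$ is a metric thickening of order $n$, then the unique map of thickenings $B_n\to E$ is contractive.
\end{corollary}

For $n=2$, we find that entropy is forced on us.\footnote{This is close to Diderrich's theorem \cite{Diderrich} that boundedness singles out entropy among the solutions of its functional equation.}

\begin{corollary}
Let $E\to K$ be a thickening of order $2$, with kernel $J$. There is a unique $\eta\in J$ such that for all $x,y\in K$,
\[
[x]_E+[y]_E-[x+y]_E=\big(x\log|x|+y\log|y|-(x+y)\log|x+y|\big)\,\eta.
\]
The thickening has a bounded section that is a ring map if and only if $\eta=0$.
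\end{corollary}

\begin{proof}
Take for $\eta$ the image of $t\in B_2$. If $\eta=0$, then $x\mapsto[x]_E$ is a bounded section and a ring map. Conversely, any such section equals $x\mapsto[x]_E$ by Proposition~\ref{prop:teich}~(2), and this forces $\eta=0$.
\end{proof}

\newpage

\section{Lecture IV: $\Ainf$ is the Novikov ring}

The norms $\|\cdot\|_n$ are canonical: by Corollary~\ref{cor:metric}, they are determined by the Banach ring $K$. We may therefore define
\[
\Ainf(K)=\Big\{b\in K[[t]]\ \Big|\ \|b\|:=\sup_n\|b\|_n<\infty\Big\}.
\]
This is a Banach ring. A priori, the presentations of $b$ modulo different powers of $t$ have nothing to do with each other. A compactness argument shows that one presentation works for all $n$.

\begin{proposition}\label{prop:compact}
An element $b\in K[[t]]$ satisfies $\|b\|\leq c$ if and only if $b=\sum_i[x_i]$ for a sequence with $\sum_i|x_i|^p\leq c$.
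\end{proposition}

\begin{proof}
One direction is clear. Assume that $\|b\|\leq c$. For each $n$, write
\[
b\equiv\sum_{i\geq1}[x_{n,i}]\pmod{t^n},\qquad\sum_i|x_{n,i}|^p\leq c+\tfrac1n,
\]
with the terms ordered by decreasing modulus. Then $|x_{n,i}|^p\leq(c+1)/i$. Along a subsequence of $n$'s, each $x_{n,i}$ converges to some $x_i\in K$. By Fatou's lemma, $\sum|x_i|^p\leq c$.

Fix $j$, and choose $p<p'<1$. The coefficient of $t^j$ in $[x]$ is a continuous function of $x$, and is $O(|x|^{p'})$ on bounded sets. Its value at $x_{n,i}$ is thus $O(i^{-p'/p})$, uniformly in $n$. This bound is summable in $i$. By dominated convergence, $b$ and $\sum[x_i]$ have the same coefficient of $t^j$.
\end{proof}

Let $\Lambda\subset K$ be the subring generated by the elements of modulus $1$. Thus $\Lambda=\Z$ if $K=\R$, and $\Lambda=\C$ if $K=\C$. For $a\in\Lambda$, let $\nu(a)$ be the least number of elements of modulus $1$ with sum $a$. In the real case, $\nu(a)=|a|$.

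\begin{proposition}\label{prop:novikov}
The substitution $T^y=[2^{-y}]$ defines an isometric isomorphism
\[
\Big\{\sum_{y\in\R}a_yT^y\ \Big|\ a_y\in\Lambda,\ \sum_y\nu(a_y)r^y<\infty\Big\}\cong\Ainf(K),
\]
where the left side is normed by the displayed sum.
\end{proposition}

\begin{proof}
If $|x|=2^{-y}$, then $[x]=(x/|x|)[2^{-y}]$. So the map is contractive. Grouping the terms in Proposition~\ref{prop:compact} by their modulus shows that each $b\in\Ainf(K)$ has a preimage of norm at most $\|b\|$. It remains to see injectivity.

As $|a|\leq\nu(a)$, the Dirichlet series $D(s)=\sum a_y2^{-ys}$ converges absolutely for $\mathrm{Re}(s)\geq p$. It is holomorphic for $\mathrm{Re}(s)>p$, and the image of $\sum a_yT^y$ in $K[[t]]$ is the Taylor series of $D(1+t)$. If this vanishes, then $D$ vanishes identically. On the other hand, only finitely many $y$ below any given bound have $a_y\neq0$. If some $a_y$ is nonzero, there is thus a least such $y$, and $2^{ys}D(s)\to a_y$ as $s\to+\infty$. Hence all $a_y$ are zero.
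\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ainf}]
We first check that $\Ainf(K)\to K$ is a complete metric thickening. It is metric because $\|[x]\|=|x|^p$. The quotient $\Ainf(K)/J_n$ is then a metric thickening of order $n$. It has a contractive map to $B_n$ by definition, and receives a contractive map from $B_n$ by Corollary~\ref{cor:metric}. Both maps preserve the elements $[x]$. These generate a dense subgroup of either ring, by Proposition~\ref{prop:compact}. So $\Ainf(K)/J_n=B_n$ isometrically, and completeness is the definition of $\Ainf(K)$.

Now let $E\to K$ be any complete metric thickening. Corollary~\ref{cor:metric} gives contractive maps $B_n\to E/J_n$, which are compatible by uniqueness. Passing to bounded sequences gives a contractive map $\Ainf(K)\to E$ over $K$. Conversely, any bounded map over $K$ induces maps of thickenings $B_n\to E/J_n$, and these are unique. So $\Ainf(K)$ is initial, and Proposition~\ref{prop:novikov} identifies it.
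\end{proof}

\begin{remark}
In \cite[Lecture XIV]{Analytic}, the balls of the Novikov ring are given a compact topology in which $T^y$ is continuous in $y$. They are presented as quotients of compact spaces of sequences whose $i$-th terms have norm at most $c/i$. The dominated convergence above shows that these spaces map continuously to $\R[[t]]$. So that topology is just the one induced from $\BdR$.
\end{remark}

\newpage

\section{Lecture V: B\"okstedt periodicity}

We need a derived category of Banach groups with a tensor product. Such categories are studied in \cite{BBK}, and Hochschild homology in this setting in \cite{KKM}. The following small version, obtained by animation, suffices for us.

A weighted set is a countable set $X$ with a function $w:X\to\R_{>0}$. Let
\[
\Z\langle X\rangle=\Big\{\sum_xa_xx\ \Big|\ a_x\in\Z,\ \sum_x|a_x|w(x)<\infty\Big\}.
\]
A bounded map from $\Z\langle X\rangle$ to a Banach group $M$ is the same as a family $(m_x)$ in $M$ with $\sup_x\|m_x\|/w(x)<\infty$. These groups and their bounded maps form an essentially small additive category $\mathcal P$. It is symmetric monoidal, with $\Z\langle X\rangle\otimes\Z\langle Y\rangle=\Z\langle X\times Y\rangle$ for the product weight; this object represents bounded bilinear maps.

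Let $\mathcal A$ be the abelian category of additive functors $\mathcal P^{\mathrm{op}}\to\mathrm{Ab}$, and let $\mathcal D$ be its derived $\infty$-category. The objects of $\mathcal P$ are compact projective generators of $\mathcal A$. Limits and colimits in $\mathcal D$ commute with evaluation on them. The tensor product of $\mathcal P$ extends to a symmetric monoidal structure on $\mathcal D$ that commutes with colimits and preserves connective objects, cf.~\cite[Section 4.8.1]{LurieHA}. From now on, all tensor products are taken in this derived sense.

We identify a Banach group $M$ with $\Hom(-,M)\in\mathcal A$. This loses no information. Indeed, a map of the associated functors is given by a homomorphism $f:M\to N$ that preserves bounded families. If $f$ were unbounded, a sequence with $\|f(m_k)\|>k\|m_k\|$, weighted by $\|m_k\|$, would contradict this.

Bounded families lift along strict surjections, so Proposition~\ref{prop:harbater} gives a short exact sequence in $\mathcal A$. Banach rings give commutative algebras in $\mathcal A$, and hence in $\mathcal D$.

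For a commutative algebra $S$ in $\mathcal D$, let $\HH(S)=|S^{\otimes(\bullet+1)}|$, with its circle action. Put $\HC^-(S)=\HH(S)^{hS^1}$ and $\HP(S)=\HH(S)^{tS^1}$. Their homotopy objects lie in $\mathcal A$, and this is where Theorem~\ref{thm:periodicity} takes place; in particular, $\BdR$ denotes the limit of the $B_n$ in $\mathcal A$. Concretely, $\HH(K)$ is the cyclic bar complex of the Koszul algebra $[A_K\xrightarrow{\xi}A_K]$, formed with completed tensor products.

\begin{lemma}\label{lem:tensor}
For a weighted set $X$, the object $K\otimes\Z\langle X\rangle$ is the Banach group
\[
\ell^p(X)=\Big\{(c_x)\in K^X\ \Big|\ \sum_x|c_x|^pw(x)<\infty\Big\},
\]
placed in degree $0$.
\end{lemma}

\begin{proof}
The ring $A_K$ lies in $\mathcal P$, and $A_K\otimes\Z\langle X\rangle$ is the group of families $(f_x)$ in $A_K$ with $\sum\|f_x\|w(x)<\infty$. We have to compute the cone of $\xi$ on this group. Apply Proposition~\ref{prop:harbater} in each coordinate, with the same constants.
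\end{proof}

The key step is a vanishing theorem for the $\ell^p$-homology of abelian groups. For a countable abelian group $G$, give all elements of $G^k$ the weight $1$, and let
\[
X(G)=|K\otimes\Z\langle G^\bullet\rangle|=|\ell^p(G^\bullet)|
\]
be the realization of the bar construction. For $p=1$, the analogous vanishing is a familiar consequence of amenability, cf.~\cite{Johnson}. Averaging is not available for $p<1$, and we use rescaling instead.

\begin{proposition}\label{prop:acyclic}
For every countable abelian group $G$, the map $K=X(0)\to X(G)$ is an isomorphism in $\mathcal D$.
\end{proposition}

\begin{proof}
Write $X(G)=K\oplus\overline X(G)$. The second summand is $1$-connective, as it is zero in simplicial degree $0$. Assume that it is $k$-connective for some $k\geq1$. We show that $\pi_kX(G)=0$.

The realization of a bisimplicial object agrees with that of its diagonal, so $X(G\times G)=X(G)\otimes_KX(G)$. Thus
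\[
\overline X(G\times G)=\overline X(G)\oplus\overline X(G)\oplus\big(\overline X(G)\otimes_K\overline X(G)\big),
\]
and the last summand is $2k$-connective. Hence $\pi_kX(G\times G)=\pi_kX(G)^{\oplus2}$, compatibly with the two inclusions and the two projections. Let $\psi$ be the endomorphism of $X(G)$ induced by $g\mapsto2g$. This homomorphism is the diagonal followed by addition, so $\psi$ acts on $\pi_kX(G)$ as multiplication by $2$.

On the other hand, $\psi$ is contractive on each term $\ell^p(G^m)$, while the scalar $2^{-j}\in K$ has norm $r^j$. The series $\sum_{j\geq0}2^{-j-1}\psi^j$ therefore converges to a bounded inverse of $2-\psi$ on each term. So $2-\psi$ is an automorphism of $X(G)$. As it vanishes on $\pi_kX(G)$, this object is zero.
\end{proof}

It follows that $A_K$ behaves as if it were \'etale over $\Z$ at the point $\theta$. The corresponding step at a prime $\ell$ is the vanishing of the completed cotangent complex of $\Ainf$.

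\begin{proposition}\label{prop:etale}
The natural map $K\otimes_{A_K}\HH(A_K)\to K$ is an isomorphism.
\end{proposition}

\begin{proof}
We first show that $K\otimes_A\HH(A)=|K\otimes A^{\otimes\bullet}|$ is $K$. By Lemma~\ref{lem:tensor}, its $k$-th term consists of the sums
\[
\sum_{m\in\Z^k}c_m\,T^{m_1}\otimes\dots\otimes T^{m_k},\qquad\sum_m|c_m|^pr^{m_1+\dots+m_k}<\infty.
\]
Change to the basis $(2T)^{m_1}\otimes\dots\otimes(2T)^{m_k}$. As $|2|^pr=1$, all its elements have norm $1$. As $\theta(2T)=1$, the simplicial maps become those of the bar construction of $\Z$ with trivial coefficients. So the realization is $X(\Z)$, which is $K$ by Proposition~\ref{prop:acyclic}.

In the complex case, $\HH(A_\C)=\HH(A)\otimes\HH(\Z[i])$. The positive-degree Hochschild homology of $\Z[i]$ is $2$-power torsion, and $2$ is invertible on $K$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
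Consider the $S^1$-equivariant map of algebras
\[
\HH(K)\to\HH(K/A_K)=\HH(K)\otimes_{\HH(A_K)}A_K.
\]
To see that it is an isomorphism, we may forget the circle action. The maps from $K$ and from $\HH(A_K)$ then make $\HH(K)$ an algebra over $S=K\otimes_{A_K}\HH(A_K)$, and the target becomes $\HH(K)\otimes_SK$. But $S=K$ by Proposition~\ref{prop:etale}.

Next, Proposition~\ref{prop:harbater} says that $K=A_K\otimes_{\Z[z]}\Z$, where the polynomial ring $\Z[z]$ maps to $A_K$ by $z\mapsto\xi$, and to $\Z$ by $z\mapsto0$. By base change, we get an equivariant isomorphism
\[
\HH(K)=A_K\otimes_{\Z[z]}\HH(\Z/\Z[z]).
\]
By Lemma~\ref{lem:regular} in the appendix, $\HH_\ast(\Z/\Z[z])$ is the divided power algebra on a class $\delta$ of degree $2$. Each of its homotopy groups is $\Z[z]/z$ or $0$. As $K$ contains $\Q$, we obtain $\HH_\ast(K)=K[\delta]$.

Let $v$ be the standard generator of $H^2(BS^1,\Z)$. The homotopy fixed point spectral sequence starts with $K[\delta,v]$, which is concentrated in even degrees, so it collapses. Thus $\HC^-_0(K)$ has a complete multiplicative filtration whose $n$-th graded piece is $K\cdot(\delta v)^n$, for $n\geq0$.

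The equivariant map $A_K\to\HH(K/A_K)$ gives a ring map $A_K\to\HC_0^-(K)$. By Lemma~\ref{lem:regular}, it sends $\xi$ to $\pm\delta v$ modulo $\Fil^2$. It is therefore an isomorphism on graded pieces, for the $\xi$-adic filtration on the source. Using Proposition~\ref{prop:presentation}, we get
\[
\HC_0^-(K)=\varprojlim_nA_K/\xi^n=\varprojlim_nB_n=\BdR.
\]

On graded pieces, one sees that $v:\HC_2^-(K)\to\HC_0^-(K)$ is injective with image $\Fil^1$. So there is a unique class $u$ with $uv=t$. Its image in $\HH_2(K)$ is a nonzero multiple of $\delta$. Comparing graded pieces again, $\HC^-_{2m}(K)$ and $\HC^-_{-2m}(K)$ are free of rank one over $\BdR$ for $m\geq0$, with generators $u^m$ and $v^m$. The Tate spectral sequence starts with $K[\delta,v^{\pm1}]$ and collapses as well. It shows that $\HP_0(K)=\HC_0^-(K)$, and that $v$ is invertible in $\HP_\ast(K)$.

Finally, we compute the cotangent complex, in the sense of \cite[Section 7.3]{LurieHA}. The algebra $S$ above is the suspension of $K\otimes A_K$ among augmented $K$-algebras. The cotangent space at the augmentation commutes with colimits, so that of $S$ is $(K\otimes_{A_K}L_{A_K/\Z})[1]$. This vanishes, as $S=K$. Hence
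\[
L_{K/\Z}=L_{K/A_K}=K\otimes_{\Q}L_{\Q/\Q[z]}=K[1].\qedhere
\]
\end{proof}

\newpage

\section*{Appendix to Lecture V: Quotients by a regular element}

We recall the following standard computation; see \cite[Chapter 5]{Loday} for the Hochschild complex of a differential graded algebra.

\begin{lemma}\label{lem:regular}
The ring $\HH_\ast(\Z/\Z[z])$ is the divided power algebra over $\Z$ on a class $\delta$ of degree $2$. In the homotopy fixed point spectral sequence, $z\in\HC_0^-(\Z/\Z[z])$ is detected by $\pm\delta v$.
\end{lemma}

\begin{proof}
Resolve $\Z$ by the exterior algebra over $\Z[z]$ on a class $\epsilon$ of degree $1$, with $d\epsilon=z$. The normalized Hochschild complex is free over $\Z[z]$, on the elements $\delta_m=1\otimes\epsilon^{\otimes m}$ of degree $2m$ and $\epsilon\delta_m$ of degree $2m+1$. The differential $b$ kills $\delta_m$ and sends $\epsilon\delta_m$ to $z\delta_m$. The shuffle product gives $\delta_k\delta_m=\binom{k+m}k\delta_{k+m}$. This proves the first claim, with $\delta=\delta_1$. Connes' operator $B$ sends $\epsilon$ to $\pm\delta$. So $z\pm v\delta=(b+vB)\epsilon$ is a boundary in the negative cyclic complex.
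\end{proof}

\newpage

\section{Lecture VI: Rings of continuous functions}

In this lecture $K=\C$, and we prove Theorem~\ref{thm:families}. The main point is that nilpotent extensions of $C(X)$ split as topological algebras. For complex Banach algebras, such results go back to Bade--Curtis \cite{BadeCurtis} and Kamowitz \cite{Kamowitz}. Our extensions need not be locally convex, so we cannot average, or use partitions of unity with many terms. Teichm\"uller representatives and a partition of unity with two terms will be enough.

By Proposition~\ref{prop:presentation}, we have $C(X,B_n)=C(X)[t]/t^n$, with the evident topology and bounded sets. This is a thickening of order $n$ of $C(X)$, since the pointwise lift $[f]$ of $f$ has the same norm as $f$.

Let $\theta:E\to C(X)$ be any thickening of order $n$, with kernel $J$. The preimage of the constants is a thickening of $\C$. Theorem~\ref{thm:BdR} thus makes $E$ into an algebra over $B_n$. In particular, $E$ is a topological $\C$-algebra, and $\theta$ is $\C$-linear.

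\begin{proposition}\label{prop:splitting}
There is a section $\lambda:C(X)\to E$ of $\theta$ that is a map of $\C$-algebras and sends bounded sets to bounded sets.
\end{proposition}

\begin{proof}
For each $m$, the scalars $2^{mk}/k!$ form a bounded subset of $E$. By Lemma~\ref{lem:roots}, the norm of $1/k!$ in $E$ therefore decays faster than any exponential. So the exponential series converges on $E$, and is bounded on bounded sets. It defines a homomorphism $E\to E^\times$. Its restriction $J\to1+J$ is a bijection, whose inverse is the polynomial $\log$.

For real-valued $f$, let $\lambda(f)$ be the unique lift of $f$ with
\[
\exp(i\lambda(f))=[e^{if}]_E.
\]
Explicitly, $\lambda(f)=\tilde f-i\log\big([e^{if}]_E\exp(-i\tilde f)\big)$ for any lift $\tilde f$. The formula shows that $\lambda$ is bounded on bounded sets, and uniqueness shows that it is additive. It is therefore $\Q$-linear, hence continuous by Lemma~\ref{lem:roots}, and hence $\R$-linear. Also $\lambda(1)=1$, because $[e^i]=e^i$ in $B_n$. We extend $\lambda$ by $\C$-linearity. It remains to show that the continuous bilinear map
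\[
c(f,g)=\lambda(f)\lambda(g)-\lambda(fg)\in J
\]
vanishes on real-valued functions.

Let $J_k$ be the closure of $J^k$. We assume that $c$ takes values in $J_k$, and show that it takes values in $J_{k+1}$. For this, we work modulo $J_{k+1}$. Then $J$ kills $J_k$, so that $J_k$ is a $C(X)$-module, and $\|\rho m\|\leq C\|\rho\|\|m\|$ for $\rho\in C(X)$ and $m\in J_k$.

We first show that $c$ is local. Suppose that $\chi$ and $f$ are real-valued with $\chi f=0$. Then $m=\lambda(\chi)\lambda(f)=c(\chi,f)$ lies in $J_k$. For $\tau\in\R$, we compute
\[
\lambda(\chi)^2\big([e^{i\tau f}]_E-1\big)=\sum_{j\geq1}\frac{(i\tau)^j}{j!}\,\chi f^{j-1}m=i\tau\chi m.
\]
The left side is bounded in $\tau$. Taking $\tau=2^j$ and using Lemma~\ref{lem:roots}, we get $\chi m=0$, that is, $\lambda(\chi)^2\lambda(f)=0$. The same applies to $fg$ in place of $f$, and so $\chi^2c(f,g)=0$ for all $g$. Since $c(1,g)=0$, we conclude that
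\begin{equation}\label{eq:local}
\chi^2c(f,g)=0\quad\text{whenever $f$ is constant on }\{\chi\neq0\}.
\end{equation}

Now let $f$ and $g$ be arbitrary real-valued functions, and let $\epsilon>0$. Choose a continuous $\beta:\R\to[0,1]$, supported in $[-\frac23,\frac23]$, with $\sum_{j\in\Z}\beta(y-j)^2=1$. Put $\chi_j=\beta(f/\epsilon-j)$; only finitely many of these functions are nonzero.

For $a\in\{0,1\}$, the intervals $[j-\frac23,j+\frac23]$ with $j\equiv a\pmod2$ are disjoint. Let $\phi_a:\R\to\R$ be the continuous function that equals $j$ on each of them and is affine on the gaps. Put
\[
f_a=\epsilon\phi_a(f/\epsilon),\qquad\rho_a=\sum_{j\equiv a\ (\mathrm{mod}\ 2)}\chi_j^2.
\]
Then $|f-f_a|\leq\epsilon$, and $\rho_ac(f_a,g)=0$ by \eqref{eq:local}. As $\rho_0+\rho_1=1$, this gives
\[
c(f,g)=\rho_0\,c(f-f_0,g)+\rho_1\,c(f-f_1,g).
\]
We have $0\leq\rho_a\leq1$, so the right side tends to $0$ with $\epsilon$. Hence $c(f,g)=0$, as desired.
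\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Extend $\lambda$ to a map of $B_n$-algebras $\varphi:C(X,B_n)\to E$. It lies over $C(X)$, and is bounded on the unit ball. For $m\in\Z$, multiplication by $[2^{-m}]$ scales the norm of $C(X,B_n)$ by exactly $r^m$, and has norm at most $Cr^m$ on $E$. Any nonzero element can be rescaled in this way to have norm in $(r,1]$. So $\varphi$ is bounded.

Conversely, any map of thickenings $C(X,B_n)\to E$ is determined on $B_n$, by Theorem~\ref{thm:BdR}. It sends each function $g\in C(X)$ of modulus $1$ to $[g]_E$, by Proposition~\ref{prop:teich}~(2). These functions span $C(X)$ over $\C$, so the map is unique.
\end{proof}

\newpage

\section{Lecture VII: Varia}

We end with some consequences and two questions.

At a prime $\ell$, one makes a torus perfectoid by extracting roots of the coordinates. At the real place, the algebra of $p$-summable Fourier series on a compact torus already has the expected Hochschild homology.

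\begin{corollary}
Let $G$ be a countable abelian group, and let $S=\ell^p(G)$ be its convolution algebra over $K$. Then $\HH_\ast(S)=S[u]$.
\end{corollary}

\begin{proof}
We have $S=K\otimes\Z\langle G\rangle$. The cyclic bar construction of $G$ is the product of $G$ with the bar construction, as a simplicial set. Thus
\[
K\otimes\HH(\Z\langle G\rangle)=S\otimes_KX(G)=S
\]
by Proposition~\ref{prop:acyclic}. Hence $\HH(S)=\HH(K)\otimes_KS$.
\end{proof}

For a general algebra, the absolute theory is a deformation over $\BdR$ of the theory relative to $K$. The argument is that of \cite[Section 6]{BMS}.

\begin{corollary}
For any commutative $K$-algebra $S$ in $\mathcal D$, the object $\HP(S)$ is a module over $\BdR$, and there are natural cofibre sequences
\[
\HH(S)[2]\xrightarrow{u}\HH(S)\to\HH(S/K),\qquad\HP(S)\xrightarrow{t}\HP(S)\to\HP(S/K).
\]
\end{corollary}

\begin{proof}
Here the module structure is understood on homotopy objects, through $\HP_0(K)=\BdR$. The class $u$ lies in $\HC_2^-(K)$, so it defines an equivariant map $\HH(K)[2]\to\HH(K)$. By Theorem~\ref{thm:periodicity}, the cofibre is $K$. Tensoring with $\HH(S)$ over $\HH(K)$ gives the first sequence. Passing to Tate constructions gives the second, as $u=tv^{-1}$ in $\HP_\ast(K)$.
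\end{proof}

\begin{remark}
By Theorem~\ref{thm:Ainf}, the ring $\Ainf(\R)$ depends only on the normed group $\R^\times$. In particular, $T^y\mapsto T^{sy}$ identifies the rings for the exponents $p$ and $p/s$, whenever both lie in $(0,1)$. So the one-parameter family of real numbers envisaged in \cite[Lecture VI]{Analytic} consists of quotients of one universal thickening. The same happens for the untilts of a perfectoid field.
\end{remark}

\begin{remark}
Let $0<p_1<p<p_2\leq1$. From $x=[x]|x|^{-t}$, we get
\[
\|x\|_n\leq C|x|^p\big(1+|\log|x||\big)^n\leq C'\max(|x|^{p_1},|x|^{p_2}).
\]
By Theorem~\ref{thm:BdR}, every thickening of $K$ therefore has a section that is a ring map and is bounded for the norm on the right. In other words, the deformations disappear as soon as the exponent is allowed to move. The passage from $\mathcal M_p$ to $\mathcal M_{<p}$ in the liquid theory has the same effect.
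\end{remark}

Theorem~\ref{thm:families} suggests that the following might hold. The difficulty is to control the derived tensor powers of $C(X)$.

\begin{question}
Is $\HH_\ast(C(X))=C(X)[u]$ for every compact Hausdorff space $X$?
\end{question}

Finally, we have recovered $\BdR$ from Hochschild homology, but $\Ainf(K)$ only afterwards, as its bounded part.

\begin{question}
Is there a cyclotomic refinement of $\HH(\R)$ whose $\mathrm{TC}^-_0$ is the Novikov ring, with Frobenius maps $T\mapsto T^\ell$?
\end{question}

\end{document}
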